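\documentclass[10pt,reqno]{amsproc}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{esint,mathptmx}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Dg}{\,\mathcal{D}\gamma}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Pexp}{\mathrm{P^{\nabla}exp}}
\newcommand{\PMtxy}{{\mathfrak{P}(M,t)_x^y}}
\newcommand{\PPMxy}{{\mathfrak{P}(\PP,M)_x^y}}
\newcommand{\Sn}[1]{\|#1\|_{\mathrm{S}}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{definition}{Definition}

\title[A Short Proof of the Path Integral Formula for the Heat Kernel]{A Short Proof of the Path Integral Formula for the Heat Kernel on a Manifold}
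\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of B\"ar's formula which expresses the heat kernel of a self-adjoint generalized Laplacian over a compact Riemannian manifold as a limit of integrals over geodesic polygons.
The proof consists of one computation in normal coordinates, Duhamel's formula and a finite chain of $L^p$-estimates.
It uses no heat kernel asymptotics, no Gaussian bounds for the heat kernel and no stochastic analysis.
The convergence is uniform in the endpoints and holds for arbitrary partitions whose mesh tends to zero.
\end{abstract}

\maketitle

\section{Introduction}

An integral over geodesic polygons with fixed endpoints is the kernel of a long product of integral operators, one for each edge.
Chernoff's theorem is well suited to proving strong convergence of such products.
Uniform convergence of their kernels is harder, because it means convergence in the operator norm from $L^1$ to $L^\infty$, and in this norm the individual factors blow up as the edges get shorter.

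Our approach is to go from $L^1$ to $L^\infty$ in several stages.
Duhamel's formula writes the error of the product as an integral over time.
If the error is measured from $L^p$ to $L^q$ with $1/p-1/q=1/n$ and $n$ large, then the singularity of the integrand is integrable.
This gives norm convergence from $L^p$ to $L^q$, see Proposition~\ref{prop:block}.
Now we cut the product into $n$ blocks and let each block gain $1/n$ in the reciprocal of the exponent.
The result is Theorem~\ref{thm:main}.
It contains the path integral formula of B\"ar \cite[Thm.~1]{B} in full generality, together with a uniform error bound.
All the geometry is in Lemma~\ref{lem:step}, which concerns a single edge.
The only properties of the heat kernel that enter are the two crude bounds of Lemma~\ref{lem:heat}.

Path integral formulas of this type for solutions of the heat equation were proved by Andersson and Driver \cite{AD} and, for vector bundles, by B\"ar and Pf\"affle \cite{BP}.
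The argument for the kernel in \cite{B} starts from the short time expansion of the heat kernel and from a Gaussian lower bound.
It then passes through four intermediate kernels by means of a pointwise comparison principle.
The last of these steps needs more than a pointwise comparison, see Remark~\ref{rem:cancel}.
Ludewig developed this method further \cite{L1} and obtained uniform convergence for a closely related path integral.
His proof, outlined in \cite[Sec.~4]{L2}, combines heat kernel asymptotics and a comparison theorem for iterated convolutions with an argument involving the quadratic variation of Brownian motion.
Fine and Sawin \cite{FS} build a Ricci curvature correction into the approximate kernel and control its products in a norm defined by Gaussian majorants.
Shamarova and Simas \cite{SS} approximate the scalar heat kernel uniformly by products of normalized extrinsic Gaussians.
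They use the short time expansion and require the shortest step to be bounded below by a power of the mesh.
The proof given here needs no intermediate kernels, no Gaussian majorants for products and no comparability of the steps.

The individual tools are not new.
That a Gaussian average turns Ricci curvature into the scalar curvature term is well known from \cite{AD,BP,SWW}.
Operator norm estimates for time-sliced products based on the error of a single step go back to Fujiwara \cite{F} and, on manifolds, to Inoue and Maeda \cite{IM}.
For Trotter products, norm convergence and convergence of kernels are surveyed by Ichinose and Tamura \cite{IT}.
Improving integrability in finitely many steps is a standard bootstrap for parabolic equations.
Our contribution is the observation that this bootstrap, applied to blocks of the product, replaces all pointwise comparison with the heat kernel.

\section{Path integrals on manifolds}

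Throughout, $M$ is a compact $m$-dimensional Riemannian manifold without boundary, $E\to M$ is a Hermitian vector bundle and $t>0$ is fixed.
We first recall the notion of path integral from \cite{B}.

Let $\PP=(0=s_0<s_1<\dots<s_r=1)$ be a partition, with mesh $|\PP|=\max_j(s_j-s_{j-1})$.
A \emph{geodesic polygon} on $\PP$ is a curve $\gamma:[0,1]\to M$ such that consecutive vertices $x_j=\gamma(s_j)$ are not cut points of each other and each $\gamma|_{[s_{j-1},s_j]}$ is the shortest geodesic between them.
The polygons with $x_0=x$ and $x_r=y$ form the space $\PPMxy$.
It carries the measure $\mathcal{D}\gamma=dx_1\cdots dx_{r-1}$.
We set
\[
h_j:=t(s_j-s_{j-1}),\qquad Z(\PP,m,t):=\prod_{j=1}^r(4\pi h_j)^{m/2}.
\]

\begin{definition}\label{def:path}
The \emph{path integral} of a function $F(\PP,\gamma)$ with values in $\Hom(E_x,E_y)$ is
\[
\fint_\PMtxy F(\PP,\gamma)\Dg:=\lim_\PP\ \frac1{Z(\PP,m,t)}\int_\PPMxy F(\PP,\gamma)\Dg ,
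\]
provided the limit exists.
It is taken over the set of partitions, directed by refinement.
\end{definition}

We use the same letter for a continuous kernel $K(x,y)\in\Hom(E_y,E_x)$ and for the operator $Ku(x)=\int_MK(x,y)u(y)\,dy$ on continuous sections of $E$.
Let $\|K\|_{p,q}$ be the supremum of $\|Ku\|_{L^q}$ over all continuous $u$ with $\|u\|_{L^p}\le1$.
In particular,
\begin{equation}\label{eq:sup}
\|K\|_{1,\infty}=\max_{x,y\in M}|K(x,y)| .
\end{equation}
We also need the \emph{Schur norm}
\[
\Sn{K}:=\max\Big\{\sup_x\int_M|K(x,y)|\,dy,\ \sup_y\int_M|K(x,y)|\,dx\Big\},
\]
which satisfies $\Sn{KL}\le\Sn K\Sn L$.
These norms are linked by the following form of Young's inequality.

\begin{lemma}\label{lem:young}
Let $1\le p<\infty$ and $p\le q\le\infty$, and assume $\theta:=1/p-1/q<1$.
Then
\[
\|K\|_{p,q}\le\Sn K^{1-\theta}\,\|K\|_{1,\infty}^{\theta}.
\]
\end{lemma}

\begin{proof}
Put $a=1/(1-\theta)$.
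The integral of $|K|^a$ over either variable is at most $A:=\Sn K\|K\|_{1,\infty}^{a-1}$.
Let $\|u\|_{L^p}=1$.
H\"older's inequality, applied to
$|K||u|=(|K|^a|u|^p)^{1/q}\,(|K|^a)^{1-1/p}\,(|u|^p)^\theta$, gives
\[
|Ku(x)|\le\Big(\int_M|K(x,y)|^a|u(y)|^p\,dy\Big)^{1/q}A^{1-1/p},
\]
where factors with exponent $0$ are omitted.
Hence $\|Ku\|_{L^q}\le A^{1/q}A^{1-1/p}=A^{1-\theta}$.
\end{proof}

\section{The heat kernel}

\subsection{Generalized Laplacians}
Let $H$ be a formally self-adjoint generalized Laplacian on $E$ with smooth coefficients.
Thus
\[
H=\nabla^*\nabla+V
\]
for a metric connection $\nabla$ and a smooth symmetric endomorphism field $V$, see \cite[Prop.~2.5]{BGV}.
For $s>0$ the self-adjoint operator $e^{-sH}$ has a smooth kernel $k^H(s,x,y)$, the \emph{heat kernel}.
Parallel transport along a curve $\gamma$ from $\gamma(a)$ to $\gamma(b)$ is written $\tau(\gamma)_a^b$, and $\Delta=\delta d$ is the Laplace-Beltrami operator.

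As in \cite{B}, we fix $\eta>0$ with $2\eta$ less than the injectivity radius, and a smooth function $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,\eta]$ and $0$ on $[2\eta,\infty)$.
Moreover, we let
\[
n:=\text{the smallest multiple of $4$ which is greater than $m+2$.}
\]
The time variables $h$ and $s$ of our operators range over $(0,t]$.
Constants $C$, and those implied by $\OO(\cdot)$, depend only on $M$, $E$, $H$, $\chi$ and $t$, and may change from one occurrence to the next.
We write $(\cdot,\cdot)$ for the $L^2$-product and $\|v\|_{C^1}=\|v\|_{L^\infty}+\|\nabla v\|_{L^\infty}$.

\begin{lemma}\label{lem:heat}
For all $s\in(0,t]$ and all continuous sections $f$,
\[
\Sn{e^{-sH}}\le C\qquad\text{and}\qquad\|e^{-sH}f\|_{C^1}\le Cs^{-n/2}\|f\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Choose $c\ge0$ with $V\ge-c$.
Kato's inequality in the form of Hess, Schrader and Uhlenbrock \cite[p.~32]{HSU} states that $|k^H(s,x,y)|\le e^{cs}k^\Delta(s,x,y)$.
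Since $k^\Delta$ has integral $1$ in each space variable, the first bound follows.

As $n/2>m/2+1$, the Sobolev embedding theorem and the elliptic estimate give $\|v\|_{C^1}\le C(\|v\|_{L^2}+\|H^{n/4}v\|_{L^2})$.
By the spectral theorem, $e^{-sH/2}:L^2\to C^1$ therefore has norm at most $Cs^{-n/4}$.
By duality, so does $e^{-sH/2}:L^1\to L^2$.
Composing the two maps proves the second bound.
\end{proof}

\subsection{A single edge}
Suppose that $x$ and $y$ are not cut points of each other, and let $\gamma:[0,1]\to M$ be the shortest geodesic from $y$ to $x$.
We put $\tau(x,y):=\tau(\gamma)_0^1$ and
\begin{align*}
W(x,y)&:=\int_0^1\Big(\tfrac13\scal(\gamma(s))-\tau(\gamma)_s^0\,V(\gamma(s))\,\tau(\gamma)_0^s\Big)\,ds\ \in\Hom(E_y,E_y),\\
\phi_h(x,y)&:=\chi(d(x,y))\,\tau(x,y)\exp\big(hW(x,y)\big).
\end{align*}
Extended by zero, $\phi_h(x,y)$ is smooth in $(h,x,y)\in[0,t]\times M\times M$.
The kernel belonging to one edge and its defect in the heat equation are
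\[
Q_h:=e_h\,\phi_h\quad\text{and}\quad R_h:=(\partial_h+H_x)Q_h,\qquad\text{where}\quad
e_h(x,y):=(4\pi h)^{-m/2}\exp\Big(-\frac{d(x,y)^2}{4h}\Big).
\]
The next lemma says that $R_h$ is bounded, and that it is small when tested against a smooth section.

\begin{lemma}\label{lem:step}
Let $u$ be a continuous section and $v$ a smooth section of $E$.
Then
\begin{enumerate}
\item[(a)] $\Sn{Q_h}\le e^{Ch}$, and $Q_hu\to u$ uniformly as $h\searrow0$;
\item[(b)] $\Sn{R_h}\le C$;
\item[(c)] $|(R_hu,v)|\le C\sqrt h\,\|u\|_{L^1}\|v\|_{C^1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both kernels vanish for $d(x,y)\ge2\eta$.
We fix $y$, write $x=\exp_y\xi$ with $|\xi|\le2\eta$, and identify $E_x$ with $E_y$ by the isometry $\tau(x,y)$.
By compactness, all estimates below are uniform in $y$.
Let $X=\sum_i\xi^i\partial_i$ be the radial vector field and let $dx=J(\xi)\,d\xi$.
The usual Taylor expansion of the metric in normal coordinates gives
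\begin{equation}\label{eq:J}
J=1-\tfrac16\Ric_y(\xi,\xi)+\OO(|\xi|^3),\qquad X\log J=-\tfrac13\Ric_y(\xi,\xi)+\OO(|\xi|^3).
\end{equation}
As a function of $\xi$, the factor $e_h$ is the Euclidean Gaussian.
Its moments over $T_yM$ are
\begin{equation}\label{eq:moments}
\int e_h\,d\xi=1,\qquad\int\xi^i\xi^je_h\,d\xi=2h\,\delta^{ij},\qquad\int|\xi|^ke_h\,d\xi=\OO(h^{k/2})\quad(k=1,2,3).
\end{equation}

(a) The function $\chi(d(x,y))\,e_h(x,y)$ is symmetric in $x$ and $y$.
Since $\chi(|\xi|)J(\xi)=1+\OO(|\xi|^2)$ on all of $T_yM$, its integral over either variable is $1+\OO(h)$.
Now $|Q_h|\le e^{Ch}\chi e_h$ gives the bound for $\Sn{Q_h}$.
The convergence follows because the mass of $\chi e_h$ concentrates at the diagonal, while $\tau(x,y)\exp(hW(x,y))u(y)-u(x)\to0$ uniformly as $h+d(x,y)\to0$.

(b) By the Gauss lemma, $\grad e_h=-\frac{e_h}{2h}X$.
Together with $\operatorname{div}X=m+X\log J$ this yields $(\partial_h+\Delta)e_h=\frac{e_h}{2h}X\log J$.
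From $H(e_h\phi_h)=(\Delta e_h)\phi_h-2\nabla_{\grad e_h}\phi_h+e_hH\phi_h$ we get
\[
R_h=e_h\Big[(\partial_h+H)\phi_h+\frac1h\nabla_X\phi_h+\frac{X\log J}{2h}\,\phi_h\Big].
\]
We examine the three terms in the bracket.
\begin{itemize}
\item
The first is smooth up to $h=0$.
At $h=0$, $\xi=0$ it equals $W(y,y)+V(y)+(\nabla^*\nabla\tau)(y,y)$.
The last summand vanishes because $\tau(\cdot,y)$ is parallel along every geodesic through $y$.
Hence the first term is $\frac13\scal(y)+\OO(h+|\xi|)$.
\item
In our trivialization, $\nabla_X$ is the ordinary derivative along $X$ and $\phi_h=\chi\exp(hW)$.
We have $X\exp(hW)=\OO(h|\xi|)$, and $X\chi=\OO(|\xi|^3)$ because $X\chi$ vanishes near $\xi=0$.
Hence the second term is $\OO(|\xi|+|\xi|^3/h)$.
\item
By \eqref{eq:J} and $\phi_h=\id+\OO(h+|\xi|)$, the third term is $-\frac1{6h}\Ric_y(\xi,\xi)+\OO(|\xi|^2+|\xi|^3/h)$.
\end{itemize}
Altogether,
\begin{equation}\label{eq:R}
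R_h=e_h\Big[\rho_h(\xi)+\OO\Big(h+|\xi|+\frac{|\xi|^3}h\Big)\Big],\qquad
\rho_h(\xi):=\frac{\scal(y)}3-\frac{\Ric_y(\xi,\xi)}{6h}.
\end{equation}
In particular, $|R_h(x,y)|\le C\,(1+d(x,y)^2/h)\,e_h(x,y)$ for $d(x,y)\le2\eta$.
This majorant is symmetric in $x$ and $y$, so \eqref{eq:moments} proves (b).

(c) Let $\|v\|_{C^1}=1$ and let $w\in E_y$ be a unit vector.
Then $J(\xi)v(x)=v(y)+\OO(|\xi|)$, and \eqref{eq:R} implies
\[
\langle R_h(x,y)w,v(x)\rangle\,J(\xi)=e_h\Big[\rho_h(\xi)\,\langle w,v(y)\rangle+\OO\Big(h+|\xi|+\frac{|\xi|^3}h\Big)\Big].
\]
If the left hand side is extended by zero, this remains true for $|\xi|>2\eta$, because there the error term dominates $\rho_h$.
We integrate over $T_yM$.
By \eqref{eq:moments},
\begin{equation}\label{eq:cancel}
\int\rho_he_h\,d\xi=\frac{\scal(y)}3-\frac{2h\,\scal(y)}{6h}=0,
\end{equation}
and the error term contributes $\OO(\sqrt h)$.
Thus $\big|\int_M\langle R_h(x,y)u(y),v(x)\rangle\,dx\big|\le C\sqrt h\,|u(y)|$.
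Integration over $y$ proves (c).
\end{proof}

\begin{rem}\label{rem:cancel}
Equation \eqref{eq:cancel} is what forces the coefficient $\frac13$ of the scalar curvature.
In the arXiv version of \cite{B} this coefficient appears in the fourth kernel modification.
There the kernel $k^4=Q_h$ is asserted to be heat-related to a kernel $k^3$, which on the diagonal requires $k^4-k^3=\OO(h^{\beta-m/2})$ for some $\beta>1$.
For $H=\Delta$, however, the difference at $(x,x)$ is $(4\pi h)^{-m/2}(e^{h\,\scal(x)/3}-e^{h\,\scal(x)/6})$.
So the requirement fails wherever $\scal(x)\ne0$.
The discrepancy cancels only after integration, as in (c).
The theorem itself is not affected, as we will see.
\end{rem}

\subsection{A block of edges}
We can now show that products of the operators $Q_h$ converge in norm, as long as only a small gain of integrability is required.

\begin{prop}\label{prop:block}
Let $1\le p<q\le\infty$ with $1/p-1/q=1/n$.
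Let $h_1,\dots,h_k\in(0,\mu]$ and assume $T:=h_1+\dots+h_k\le t$.
Then
\[
\big\|Q_{h_k}\cdots Q_{h_1}-e^{-TH}\big\|_{p,q}\le C\mu^{1/(2n)}.
\]
\end{prop}

\begin{proof}
Lemmas~\ref{lem:heat} and~\ref{lem:step} give $\Sn{e^{-sH}R_h}\le C$ and
\[
|(e^{-sH}R_hu,f)|=|(R_hu,e^{-sH}f)|\le C\sqrt h\,s^{-n/2}\|u\|_{L^1}\|f\|_{L^1}.
\]
The latter means that $\|e^{-sH}R_h\|_{1,\infty}\le C\sqrt h\,s^{-n/2}$.
By Lemma~\ref{lem:young} with $\theta=1/n$,
\begin{equation}\label{eq:key}
\|e^{-sH}R_h\|_{p,q}\le C\,h^{1/(2n)}\,s^{-1/2}.
\end{equation}

Let $u_0$ be a continuous section with $\|u_0\|_{L^p}\le1$ and put $u_j:=Q_{h_j}u_{j-1}$.
Lemma~\ref{lem:step}(a) and Lemma~\ref{lem:young} with $\theta=0$ show that $\|u_j\|_{L^p}\le e^{Ct}$.
Let $T_j:=h_j+\dots+h_k$ and $T_{k+1}:=0$.
The $L^2$-valued function $h\mapsto e^{-(T_j-h)H}Q_hu_{j-1}$ on $(0,h_j)$ has derivative $e^{-(T_j-h)H}R_hu_{j-1}$.
It tends to $e^{-T_jH}u_{j-1}$ as $h\searrow0$ and to $e^{-T_{j+1}H}u_j$ as $h\nearrow h_j$.
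Integrating and summing over $j$, we obtain Duhamel's formula
\[
u_k-e^{-TH}u_0=\sum_{j=1}^k\int_0^{h_j}e^{-(T_j-h)H}R_hu_{j-1}\,dh .
\]
It also holds pointwise, since the integrands are continuous and bounded on $(0,h_j)\times M$.
Minkowski's inequality and \eqref{eq:key} now yield
\[
\|u_k-e^{-TH}u_0\|_{L^q}\le C\mu^{1/(2n)}\sum_{j=1}^k\int_{T_{j+1}}^{T_j}\frac{ds}{\sqrt s}=2C\sqrt T\,\mu^{1/(2n)}.\qedhere
\]
\end{proof}

\subsection{Path integral formula for the heat kernel}
For a geodesic polygon $\gamma$ on $\PP$ with vertices $x_0,\dots,x_r$, the energy, the cutoff factor and the ordered exponential used in \cite{B} are
\begin{gather*}
\E[\gamma]:=\frac12\int_0^1|\dot\gamma(s)|^2\,ds=\frac12\sum_{j=1}^r\frac{d(x_j,x_{j-1})^2}{s_j-s_{j-1}},\qquad
\Xi(\PP,\gamma):=\prod_{j=1}^r\chi\big(d(x_j,x_{j-1})\big),\\
\Pexp\Big(\int_{(\PP,\gamma)}-tV\Big):=\prod_{j=1}^r\tau(\gamma)_{s_{j-1}}^{s_j}\exp\Big(-t\int_{s_{j-1}}^{s_j}\tau(\gamma)_s^{s_{j-1}}\,V(\gamma(s))\,\tau(\gamma)_{s_{j-1}}^s\,ds\Big).
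\end{gather*}
In the last product, $j$ increases from right to left.

\begin{thm}\label{thm:main}
Let $H=\nabla^*\nabla+V$ be a formally self-adjoint generalized Laplacian on a Hermitian vector bundle over a compact Riemannian manifold $M$ without boundary.
Then for all $t>0$ and $x,y\in M$ the following path integral exists and
\[
k^H(t,y,x)=\fint_\PMtxy\Xi(\PP,\gamma)\exp\Big(-\frac{\E[\gamma]}{2t}+\frac t3\int_0^1\scal(\gamma(s))\,ds\Big)\,\Pexp\Big(\int_{(\PP,\gamma)}-tV\Big)\Dg .
\]
More precisely, let $I_\PP(y,x)$ be the integral of this integrand over $\PPMxy$, divided by $Z(\PP,m,t)$.
Then every partition with $|\PP|\le1/(2n)$ satisfies
\begin{equation}\label{eq:rate}
\max_{x,y\in M}\big|I_\PP(y,x)-k^H(t,y,x)\big|\le C\,|\PP|^{1/(2n)}.
\end{equation}
\end{thm}

\begin{proof}
The mesh tends to zero along the directed set of partitions, so it suffices to prove \eqref{eq:rate}.
Recall that $h_j=t(s_j-s_{j-1})$.
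We have
\[
\prod_{j=1}^re_{h_j}(x_j,x_{j-1})=Z(\PP,m,t)^{-1}\exp\Big(-\frac{\E[\gamma]}{2t}\Big).
\]
Reparameterizing each edge on $[0,1]$, we see that the remaining factors of the integrand multiply to $\phi_{h_r}(x_r,x_{r-1})\cdots\phi_{h_1}(x_1,x_0)$.
This product vanishes if two consecutive points are cut points, so we may integrate over all $x_1,\dots,x_{r-1}\in M$.
Hence $I_\PP$ is the kernel of $Q_{h_r}\cdots Q_{h_1}$.

For $i=0,\dots,n$ let $\sigma_i$ be the smallest point of $\PP$ with $\sigma_i\ge i/n$.
Then $\sigma_0=0$, $\sigma_n=1$ and $\sigma_i-\sigma_{i-1}\ge1/n-|\PP|\ge1/(2n)$.
Let $A_i$ be the ordered product of those $Q_{h_j}$ for which $\sigma_{i-1}<s_j\le\sigma_i$, and let $B_i:=e^{-t(\sigma_i-\sigma_{i-1})H}$.
Then
\begin{equation}\label{eq:blocks}
I_\PP-e^{-tH}=A_n\cdots A_1-B_n\cdots B_1=\sum_{i=1}^nA_n\cdots A_{i+1}\,(A_i-B_i)\,B_{i-1}\cdots B_1 .
\end{equation}
Define $p_i$ by $1/p_i=1-i/n$, and let $A_i$ and $B_i$ act as the $i$-th arrow in the chain
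\[
L^1=L^{p_0}\longrightarrow L^{p_1}\longrightarrow\cdots\longrightarrow L^{p_n}=L^\infty .
\]
Since $t(\sigma_i-\sigma_{i-1})\ge t/(2n)$, Lemmas~\ref{lem:young} and~\ref{lem:heat} give $\|B_i\|_{p_{i-1},p_i}\le C$.
Proposition~\ref{prop:block} gives $\|A_i-B_i\|_{p_{i-1},p_i}\le C|\PP|^{1/(2n)}$, and therefore also $\|A_i\|_{p_{i-1},p_i}\le C$.
The number $n$ does not depend on $\PP$.
Thus \eqref{eq:blocks} shows that $\|I_\PP-e^{-tH}\|_{1,\infty}\le C|\PP|^{1/(2n)}$.
By \eqref{eq:sup}, this is \eqref{eq:rate}.
\end{proof}

\begin{cor}
Theorem~\ref{thm:main} remains true if the factor $\Xi(\PP,\gamma)$ is omitted.
\end{cor}

\begin{proof}
Define the bounded measurable kernel $\tilde Q_h$ like $Q_h$, but without the factor $\chi$, and let it be zero at pairs of cut points.
The approximating integral without $\Xi$ is the kernel of $\tilde Q_{h_r}\cdots\tilde Q_{h_1}$.
We have $\sup|\tilde Q_h-Q_h|\le Ch^{-m/2}e^{-\eta^2/(4h)}\le Ch^2$, and hence $\Sn{\tilde Q_h}\le e^{Ch}$.
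Any three bounded measurable kernels satisfy $\sup|KDL|\le\Sn K\,\sup|D|\,\Sn L$.
Replacing the factors $Q_{h_j}$ by $\tilde Q_{h_j}$ one at a time therefore changes $I_\PP(y,x)$ by at most $C\sum_jh_j^2\le C|\PP|$ in total.
\end{proof}

\end{document}
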